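\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{corollary}{\bf Corollary}

\def\field{{\mathbb K}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}

\title{Sharp integrality bounds for postcritically bounded polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Overview}

The critical points of a monic postcritically finite polynomial may have denominators, and we ask how large these can be. Fix a degree $d\geq 2$, a prime $p$, and an algebraically closed field $\field\supset\Q$ which is complete for a real valuation $\nu$ with $\nu(p)=1$, for instance $\C_p$. As in Epstein's paper \cite{E}, we write $F_{{\bf a},b}$ for the monic polynomial of degree $d$ which has critical points ${\bf a}=(a_1,\ldots,a_{d-1})$ and takes the value $b$ at their barycenter $\bar{\bf a}$. It is {\em centered} if $\bar{\bf a}=0$, {\em postcritically finite} if all critical orbits are finite, and {\em postcritically bounded} if they are all bounded.

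The {\em critical radius} $r(d,p)$ is the least $r\geq 0$ such that
$$\nu(a_i-\bar{\bf a})\geq -r\qquad(1\leq i\leq d-1)$$
for every postcritically bounded $F_{{\bf a},b}$. Epstein's integrality theorem gives $r(d,p)=0$ when $d$ is a power of $p$. He showed that integrality fails in other degrees, and left open what should take its place.

Throughout, we put
$$\ell=\nu(d),\qquad k=\lfloor\log_pd\rfloor,\qquad d_j=p^j\lfloor d/p^j\rfloor .$$
Thus $\ell$ and $k$ are the positions of the lowest and highest nonzero digits of $d$ in base $p$. For integers $\ell=j_0<j_1<\cdots<j_m\leq k$, let
$$S(j_1,\ldots,j_m)=\sum_{i=1}^m\frac{j_i-j_{i-1}}{i}\,d_{j_i},$$
and let $\chi=\chi(d,p)$ be the largest of these sums, where $m\geq0$ is arbitrary.

\begin{theorem}\label{exact}
Assume that $d<p^{\,\ell+523}$, or that $d$ has at most five nonzero digits in base $p$. Then
$$r(d,p)=\frac{\chi(d,p)}{d-1}.$$
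When this number is positive, it is attained by a postcritically finite polynomial.
\end{theorem}

In particular, the formula holds at every prime for all $d<10^{157}$. In the degrees of Epstein's counterexamples it gives $r(6,2)=\frac45$, $r(72,2)=\frac{192}{71}$ and $r(72,3)=\frac{54}{71}$.

Some hypothesis on $d$ is needed: we show in the Appendix that, for every $p$, the formula fails in infinitely many degrees. To treat all degrees we replace sequences by trees. Consider a finite tree with root $O$, in which each vertex $V$ carries a label $(n_V,s_V)$, its {\em mass} and {\em index}. The root has label $(d,0)$, and all other labels are pairs of positive integers. The edge leading to $V\neq O$ has a real {\em duration} $\delta_V\geq0$. Write $(O,V]$ for the set of vertices other than $O$ on the path from $O$ to $V$. The {\em depth}, {\em level} and {\em loss} of $V$ are
$$t_V=\sum_{W\in(O,V]}\delta_W,\qquad u_V=\ell+\sum_{W\in(O,V]}\frac{s_W}{n_W}\delta_W,\qquad e_V=n_V-\sum_{W\text{ child of }V}n_W.$$
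By a {\em tree} we shall mean such an object satisfying:
\begin{itemize}
\item[(T1)] $e_V\geq0$ for every $V$;
\item[(T2)] $\sum_{W\text{ child of }V}(s_W-1)\geq s_V-1+\min(e_V,1)$ unless $V$ is a leaf;
\item[(T3)] $u_V\leq\nu(n_V)$ for every $V$.
\end{itemize}
The {\em height} of a tree is the least depth of a leaf; the root alone is a tree of height $0$. Let $\lambda=\lambda(d,p)$ be the supremum of all heights. We shall see that $\lambda$ is the largest value of finitely many explicit linear programs, so it is a computable rational number.

\begin{theorem}\label{all}
For every $d$ and $p$, if $F_{{\bf a},b}$ is postcritically bounded then
$$\nu(a_i-\bar{\bf a})\geq-\frac{\lambda}{d-1}\quad\mbox{ and }\quad\nu(b-\bar{\bf a})\geq-\frac{d\lambda}{d-1}.$$
Moreover,
$$\frac{\lambda(d,p)}{d}\leq r(d,p)\leq\frac{\lambda(d,p)}{d-1}.$$
\end{theorem}

So in the degrees not covered by Theorem \ref{exact}, the radius is determined up to a relative error $1/d<10^{-157}$. Both theorems rest on an inequality which involves no iteration, and which is optimal in every degree.

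\begin{theorem}\label{static}
Let $f$ be monic of degree $d$, with critical points $a_1,\ldots,a_{d-1}$. For every zero $x$ and every critical point $a$ of $f$,
$$d\,\nu(x-a)\geq\min_i\nu(f(a_i))-\lambda(d,p).$$
For every $d$ and $p$ there are $f$, $x$ and $a\neq x$ for which equality holds.
\end{theorem}

The order of growth of the radius is now easily read off.

\begin{corollary}\label{size}
If $k=\ell$ then $\lambda=r(d,p)=0$. Otherwise $r(d,p)>0$, and
$$k-\ell-\log_p(k-\ell)-2\;\leq\; r(d,p)\;\leq\; k-\ell .$$
\end{corollary}

\noindent{\bf Proof: } Put $L=k-\ell$. By Lemma \ref{area} below, $\chi\leq\lambda\leq L(d-1)$, so $\chi/d\leq r(d,p)\leq L$. If $L\geq1$ then $\chi>0$. Moreover, for $j=k-\lceil\log_pL\rceil$ we have $d_j\geq d-p^j\geq d(1-1/L)$, whence $\chi/d\geq S(j)/d\geq L-\lceil\log_pL\rceil-1$. $\Box$

\bigskip
The critical radius was introduced by Anderson \cite{A}. She measures from a fixed point instead of the barycenter, and our results on $r(d,p)$ hold equally for her normalization (see the end of Section \ref{upper}). She proved that the radius is $p/(d-1)$ for $p<d<2p$, and that it vanishes for $d<p$ and $d=2p$. Anderson, Manes and Tobin \cite{AMT} later showed that all postcritically finite polynomials of degree $d$ have potential good reduction at $p$ precisely when $k=\ell$. The vanishing criterion in Corollary \ref{size} is therefore essentially theirs. Ingram \cite{I} obtained effective bounds in all degrees, without optimal constants. As far as we know, the only nonzero values of the radius determined before now are those with $p<d<2p$.

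Anderson also proved the general lower bound $S(k)/(d-1)$. Theorem \ref{exact} shows that this is exact when $d$ has two nonzero digits, but not in general. For $d=13$ and $p=2$ her bound is $2$, whereas $r(13,2)=S(2,3)/12=7/3$.

One question remains. Under the hypotheses of Theorem \ref{exact} we prove that $\lambda=\chi$, so that $r(d,p)=\lambda/(d-1)$. We have not been able to decide whether this last equality holds in all degrees.

\subsection*{Acknowledgments}
Several ideas below are borrowed. Counting critical points against zeros or fixed points in residue discs is the method of \cite{A,AMT}. The level is, up to sign, the distortion used in \cite{BIJL}, and is closely related to the different function of \cite{CTT}. The construction of a wild cover from combinatorial data of this kind has a precedent in \cite{BT}. The polynomials we attach to unbranched trees are Shabat polynomials of diameter at most four, whose $p$-adic properties were studied by Zapponi \cite{Z}. The use of the critical values as homogeneous forms without a common zero follows \cite{I}. No result of these papers is assumed in the proofs.

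\section{Trees}

An edge takes the label of the vertex to which it leads, and its {\em slope} is $s_V/n_V$. The {\em area} of a set of edges is $\sum s_V\delta_V$. We picture the root at the top.

\begin{lemma}\label{area}
In any tree, the edges below a vertex $V$ have area at most
$$\int_{u_V}^k\min(n_V,d_{\lceil w\rceil})\,dw.$$
Each sum $S(j_1,\ldots,j_m)$ is the height of a tree with one leaf. Consequently $\chi\leq\lambda\leq(k-\ell)(d-1)$.
\end{lemma}

\noindent{\bf Proof: } The area of an edge is its mass times the increase of level along it, and no level exceeds $k$. Consider the edges below $V$ whose range of levels contains $w$ in its interior. None lies below another, so their total mass is at most $n_V\leq d$. By (T3) this total is divisible by $p^{\lceil w\rceil}$, so it is also at most $d_{\lceil w\rceil}$. Integration gives the first claim. The height of a tree is at most its area, and $d_j\leq d-1$ for $j>\ell$, so the upper bound on $\lambda$ follows. Finally, the path $O,V_1,\ldots,V_m$ in which $V_i$ has label $(d_{j_i},i)$ and level $j_i$ is a tree of height $S(j_1,\ldots,j_m)$. $\Box$

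\bigskip
We call a tree of positive height {\em tight} if:
\begin{itemize}
\item[(i)] the durations are positive rationals, (T2) is always an equality, and every vertex with exactly one child has positive loss;
\item[(ii)] $e_O>0$, and $u_V=\nu(e_V)$ whenever $e_V>0$;
\item[(iii)] the indices of any two siblings add up to at least $4$.
\end{itemize}
Note that (ii) applies to leaves, where $e_V=n_V$.

\begin{lemma}\label{tight}
The supremum $\lambda$ is rational and is attained. If a tree has rational height $T>0$, then there is a tight tree of height at least $T$ with no more leaves.
\end{lemma}

\noindent{\bf Proof: } Whenever we relabel an edge we keep its duration, so levels do not increase as long as slopes do not. A tree of height $T>0$ may be simplified in the following ways, each of which preserves (T1)--(T3) and the height.
\begin{itemize}
\item Cut off each branch where it first reaches depth $T$.
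\item Contract an edge of duration $0$ not leading to a leaf, keeping the label of its upper end.
\item If (T2) is strict at $V$ and a child of $V$ has index at least $2$, lower that index by one.
\item If $V\neq O$ has one child and no loss, merge the two edges at $V$ into a single edge with the label of $V$.
\end{itemize}
None of these increases the area, the number of edges or the number of leaves, and the process terminates. In the resulting {\em reduced} tree all durations are positive, so
\begin{equation}\label{strict}
\nu(n_W)>u_V\quad\mbox{ for every child $W$ of $V$.}
\end{equation}
Hence $\nu(e_O)=\ell$, and in particular $e_O>0$. The right side of (T2) is therefore never negative, and so (T2) is always an equality. From parent to child, the mass strictly decreases and the index rises by at most one. Thus reduced trees have only finitely many labelled shapes. For each shape, the durations satisfying (T3) and giving all leaves equal depth form a compact rational polytope. This proves the first assertion.

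Now let $T$ be rational. Consider the trees with all leaves at depth $T$, and with no more leaves than the given one. By the preceding discussion their area has a minimum. Choose a minimizer with as few edges as possible. We may take its durations to be rational, and it is reduced, so (i) holds.

Suppose that $V$ is neither the root nor a leaf, and that $e_V>0$. By (T3) and (\ref{strict}) we have $\nu(e_V)\geq u_V$, and by (T2) some child $W$ has $s_W\geq2$. If $\nu(e_V)>u_V$, replace a short initial segment of the edge to $W$ by an edge labelled $(n_W+e_V,s_W-1)$. This moves the loss from $V$ to the new vertex, and preserves (T1) and (T2). It also preserves (T3), because $\nu(n_W+e_V)>u_V$ and the slope has dropped. The area has decreased, which is impossible. So (ii) holds except perhaps at the leaves.

Next suppose that $V$ has children $W$ and $W'$ labelled $(n,s)$ and $(n',1)$, where $s\leq2$. If $s=1$ or $n'\leq n$, fuse short initial segments of the two edges, of equal duration, into one edge labelled $(n+n',s)$. Its slope is at most $\min(s/n,1/n')$, and $\nu(n+n')>u_V$, so we get a tree of smaller area. If instead $s=2$ and $n<n'$, delete $W'$ and its descendants, double the masses of $W$ and its descendants, and add $1$ to the indices along one path from $W$ to a leaf. No slope increases and no $\nu(n_U)$ decreases. At $V$ the loss stays nonnegative and the left side of (T2) gains $1$, while along the path both sides gain $1$. We have added area $T-t_V$ and removed at least as much, and there are fewer edges. Either case contradicts our choice, so (iii) holds.

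Finally, prolong the edge to each leaf $V$ until $u_V=\nu(n_V)$. $\Box$

\section{Integrality}\label{upper}

For a closed disc $D=\{z:\nu(z-x)\geq\rho\}$ and a polynomial $g=\sum g_j(z-x)^j$, put $\nu_D(g)=\min_j(\nu(g_j)+j\rho)$. By the theory of Newton polygons, the minimum is attained when $j$ is the number of zeros of $g$ in $D$, and
\begin{equation}\label{gauss}
\nu_D(g)=\nu(g_{\deg g})+\sum_{g(\zeta)=0}\min(\rho,\nu(\zeta-x)).
\end{equation}
Zeros and critical points are always counted with multiplicity. The {\em residue discs} of $D$ are the sets $\{z:\nu(z-y)>\rho\}$ with $y\in D$.

\bigskip
\noindent{\bf Proof of the inequality in Theorem \ref{static}: } Put $\tau=\min_i\nu(f(a_i))$. If $f$ has $q$ distinct zeros, then exactly $d-q$ of its critical points are zeros. So $\tau=\infty$ only if $f=(z-x)^d$, a trivial case which we exclude. The inequality is unaffected when $f$ is replaced by $\kappa^{-d}f(\kappa z+c)$. We may thus assume that the smallest closed disc containing all zeros and critical points is the unit disc $D_0$. It suffices to prove that $\tau\leq\lambda$. Assuming that $\tau>0$, we construct a tree of height $\tau$.

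For any disc $D$, let $n(D)$ be the number of zeros in $D$, and define $s(D)$ so that $D$ contains $n(D)-1+s(D)$ critical points. For closed $D$ as above, set
$$t(D)=\nu_D(f),\qquad u(D)=\nu_D(f')+\rho-\nu_D(f).$$
At $D_0$ we have $(n,s,t,u)=(d,0,0,\ell)$. If $n=n(D)\geq1$, then $\nu_D(f)=\nu(f_n)+n\rho$ and $\nu_D(f')\leq\nu(nf_n)+(n-1)\rho$. Hence
\begin{equation}\label{ceiling}
u(D)\leq\nu(n(D)).
\end{equation}

The vertices of our tree will be closed discs $D$ labelled $(n(D),s(D))$, starting with the root $D_0$. A vertex with $t(D)=\tau$ is declared a leaf. Suppose that $t(D)<\tau$. On a residue disc of $D$ which contains no zero we have $\nu(f(z))=t(D)$, so that residue disc contains no critical point either. Summing over the residue discs $U$ which do contain zeros, we get
\begin{equation}\label{balance}
\sum_Un(U)=n(D),\qquad\sum_U(s(U)-1)=s(D)-1.
\end{equation}
Some $U$ has $s(U)\geq1$. This is clear if $s(D)\geq1$, and for $D_0$ it holds because the sums have at least two terms.

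Each $U$ with $s(U)\geq1$ gives one child of $D$, as follows. The zeros and critical points in $U$ do not all coincide, since otherwise $s(U)=0$. Let $D'\subset U$ be the smallest closed disc containing them. The child is $D'$ if $t(D')\leq\tau$, and otherwise it is the closed disc between $D$ and $D'$ at which $t=\tau$. The construction terminates, because a vertex which is not a leaf contains more zeros than any of its children.

By (\ref{gauss}), as $\rho$ increases from $D$ to the child, $t$ and $u$ grow at the rates $n(U)$ and $s(U)$. Taking the increments of $t$ as durations, we see that $t$ is the depth and $u$ is the level. Condition (T3) is then (\ref{ceiling}). Conditions (T1) and (T2) follow from (\ref{balance}): the loss is positive exactly when some $U$ was discarded, and each discarded $U$ has $s(U)-1\leq-1$. Every leaf has depth $\tau$, so $\tau\leq\lambda$. $\Box$

\bigskip
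From now on let
$$h=\frac{\lambda}{d-1},\qquad\Delta=\{z:\nu(z)\geq-h\}.$$
For a monic centered $F$, let $\mu$ be the minimum of $0$ and the valuations of its zeros. Then
\begin{equation}\label{escape}
\nu(z)<\mu\quad\Longrightarrow\quad\nu(F(z))=d\,\nu(z)<\nu(z).
\end{equation}

\begin{lemma}\label{trap}
If $F$ is monic and centered, and $\nu(F(a_i))\geq\mu$ for all $i$, then the zeros and critical points of $F$ lie in $\Delta$.
\end{lemma}

\noindent{\bf Proof: } By the inequality just proved, the zeros and critical points lie in a single disc $\{z:\nu(z-x)\geq(\mu-\lambda)/d\}$. The origin is the average of the $d$ zeros, and also of the $d-1$ critical points. One of $d$ and $d-1$ is a unit, so the disc contains $0$. It follows that $\mu\geq(\mu-\lambda)/d$. Hence $\mu\geq-h$, and then $(\mu-\lambda)/d\geq-h$. $\Box$

\bigskip
\noindent{\bf Proof of the upper bounds in Theorem \ref{all}: } Conjugating by a translation, we may assume that $\bar{\bf a}=0$. By (\ref{escape}), a postcritically bounded $F$ satisfies the hypothesis of Lemma \ref{trap}. Thus $\nu(a_i)\geq-h$. Up to sign $b=F(0)$ is the product of the zeros, so $\nu(b)\geq-dh$. $\Box$

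\bigskip
By (\ref{escape}), every point with bounded orbit under such an $F$ lies in $\Delta$. Anderson's radius, which is the supremum of $-\nu(a-\xi)$ over critical points $a$ and fixed points $\xi$ of these polynomials, is therefore at most $h$. It is also at least $r(d,p)$. Indeed it is nonnegative, as $z^d$ shows, and for $d\geq3$ the averaging argument above shows that any disc containing all fixed and critical points contains $\bar{\bf a}$.

\section{Sharpness}

We now pass from trees back to polynomials. Let $\field\langle y\rangle$ be the Tate algebra of power series in $y=(y_1,\ldots,y_m)$ converging on the closed unit polydisc, and write $\nu(g)$ for the least valuation of a coefficient of $g$. The maximal ideals of $\field\langle y\rangle$ correspond to the points of the polydisc \cite[\S7.1.1]{BGR}.

\begin{lemma}\label{onto}
Let $\phi_i=y_i^{s_i}-\eta_i$ for $1\leq i\leq m$, where $s_i\geq1$, $\eta_i\in\field\langle y\rangle$ and $\nu(\eta_i)>0$. Then $\phi=(\phi_1,\ldots,\phi_m)$ maps the closed unit polydisc onto itself.
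\end{lemma}

\noindent{\bf Proof: } Any $g\in\field\langle y\rangle$ can be written as $\sum_\alpha g_\alpha(y_1^{s_1},\ldots,y_m^{s_m})y^\alpha$, with $0\leq\alpha_i<s_i$ and $\nu(g_\alpha)\geq\nu(g)$. Replacing the arguments $y_i^{s_i}$ by $\phi_i$ makes an error of valuation at least $\nu(g)+\min_i\nu(\eta_i)$. By successive approximation, the $y^\alpha$ generate $\field\langle y\rangle$ as a module over the image of $g\mapsto g\circ\phi$. This homomorphism preserves $\nu$, so it is injective as well as finite. The lemma follows from the lying-over theorem. $\Box$

\begin{proposition}\label{realize}
Given a tight tree of height $T$, there is a monic $f$ of degree $d$, with a zero $x$ and a critical point $a$, such that all zeros and critical points are integral and
$$\nu(a-x)=\nu(a-\bar{\bf a})=0,\qquad\nu(f(a))=\min_i\nu(f(a_i))=T.$$
If the tree has one leaf, then $f$ vanishes at every critical point other than $a$.
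\end{proposition}

\noindent{\bf Proof: } We construct $f'/f$ by prescribing its residues. For $V\neq O$, choose integral $\theta_V$ whose reductions are distinct from each other and from $1$. Let $q_V$ be a parameter with $\nu(q_V)=\delta_V/n_V>0$. Put $Q_V=\prod_{W\in(O,V]}q_W$, and define
$$z_O=0,\qquad z_W=z_V+\theta_WQ_V\ \ (W\mbox{ a child of }V),\qquad x_V=z_V+Q_V.$$
Let $X=\{V:e_V>0\}$, a set which contains the root and the leaves. To each $V\in X$ attach the marked point $x_V$, with weight $-1$. To each leaf $V$ attach also the marked point $z_V$, with weight $s_V$. We record two facts.
\begin{itemize}
\item[(a)] Suppose that two different marked points are attached to vertices whose paths from $O$ have $U$ as their last common vertex. Then their difference is $Q_U$ times a polynomial in the $q_W$ with integral coefficients and unit constant term.
\item[(b)] The marked points attached to $V$ and its descendants have total weight $s_V-1$. This follows by induction from equality in (T2).
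\end{itemize}
Consider
$$\omega(z)=d\prod_{V\text{ a leaf}}(z-z_V)^{s_V}\prod_{V\in X}(z-x_V)^{-1}.$$
By (b), $\omega(z)\sim d/z$ at infinity, so its residues sum to $d=\sum_{V\in X}e_V$. By (a) and (b), its residue at $x_V$ is
$$d\,R_V(q)\prod_{W\in(O,V]}q_W^{s_W},$$
where $R_V$ is a quotient of integral polynomials with unit constant terms. The valuation of this residue is $u_V=\nu(e_V)$.

Fix $\pi_V$ of valuation $\delta_V/n_V$. Put $q_V=\pi_Vy_V$ for $V\in X\setminus\{O\}$, and $q_V=\pi_V$ for $V\notin X$. For $V\in X\setminus\{O\}$, the condition that the residue at $x_V$ be $e_V$ takes the form
$$\prod_{W\in(O,V]\cap X}y_W^{s_W}=\gamma_V+\eta_V(y),$$
with $\gamma_V$ a unit, $\eta_V\in\field\langle y\rangle$ and $\nu(\eta_V)>0$. Divide each equation by that of the nearest proper ancestor in $X\setminus\{O\}$, if there is one. We obtain an equivalent system $y_V^{s_V}=\gamma_V'+\eta_V'(y)$, whose right sides are of the same kind. By Lemma \ref{onto} it has an integral solution, and the $y_V$ are then units. The remaining residue, at $x_O$, is automatically $e_O$.

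With these parameters $\omega=f'/f$, where $f=\prod_{V\in X}(z-x_V)^{e_V}$. The critical points which are not zeros are the $z_V$ with $V$ a leaf. For these, (a) gives
$$\nu(f(z_V))=\sum_{W\in(O,V]}n_W\,\nu(q_W)=t_V.$$
Take $x=x_O$, and $a=z_V$ for a leaf of depth $T$. Then $\nu(a-x)=0$. Finally, the zeros and the critical points have the same barycenter, so $\bar{\bf a}-x=\sum_{V\in X}\frac{e_V}{d}(x_V-x)$. This has positive valuation, since $\nu(e_V)=u_V>\ell$ for $V\neq O$. Thus $\nu(a-\bar{\bf a})=0$. $\Box$

\bigskip
\noindent{\bf Proof of equality in Theorem \ref{static}: } If $\lambda=0$, take $f=z^d-1$. Otherwise Lemma \ref{tight} provides a tight tree of height $\lambda$, and Proposition \ref{realize} applies. $\Box$

\bigskip
The next lemma lets us move from these extremal polynomials to postcritically bounded ones at a controlled cost. It is an elementary substitute for the domination principle of pluripotential theory.

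\begin{lemma}\label{move}
Let $P_1,\ldots,P_m$ be polynomials of degree $M$ on $\field^m$ whose leading forms vanish simultaneously only at $0$. Let $y$ be a linear form, and let $\sigma_0\leq\sigma$ be rational. If $\nu(P_i(\xi))\geq\sigma_0$ for all $i$, then there is $\xi'$ with $\nu(P_i(\xi'))\geq\sigma$ for all $i$ and
$$\nu(y(\xi'))\leq\nu(y(\xi))+\frac{\sigma-\sigma_0}{M}.$$
\end{lemma}

\noindent{\bf Proof: } The leading forms are a homogeneous system of parameters, so the polynomial ring is free over the subring they generate, with a finite homogeneous basis $B_\alpha$. By induction on degree, every polynomial $g$ is uniquely $\sum g_\alpha(P)B_\alpha$, and $M\deg g_\alpha+\deg B_\alpha\leq\deg g$. Hence multiplication by $y$ has characteristic polynomial $Y^n+\sum_{j\geq1}C_j(P)Y^{n-j}$ with $\deg C_j\leq j/M$. On specializing $P$ to $w\in\field^m$, its roots become the values of $y$ on the fibre over $w$. Therefore
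$$\min_{P(\zeta)=w}\nu(y(\zeta))=\min_j\frac{\nu(C_j(w))}{j}.$$
We may assume that $y(\xi)\neq0$. Choose $j$ with $\nu(C_j(P(\xi)))\leq j\,\nu(y(\xi))$. Some monomial $\gamma w^I$ of $C_j$ then has $\nu(\gamma)+|I|\sigma_0\leq j\,\nu(y(\xi))$. As the residue field is infinite, there is $w$ with all $\nu(w_i)\geq\sigma$ and $\nu(C_j(w))\leq\nu(\gamma)+|I|\sigma$. Since $|I|\leq j/M$, the fibre over $w$ contains the required point. $\Box$

\bigskip
\noindent{\bf Proof of the lower bound in Theorem \ref{all}: } We may assume that $\lambda>0$. Parametrize the centered polynomials as $F=F_{{\bf a},\beta^d}$, where $\xi=({\bf a},\beta)$ ranges over the $(d-1)$-dimensional space $\bar{\bf a}=0$. Then $F(z)$ is homogeneous of degree $d$ in $(z,\xi)$. For $N\geq1$, the polynomial
$$P_i=F^N(a_i)-a_i$$
has degree $d^N$ and leading form $F(a_i)^{d^{N-1}}$. These forms vanish together only when $F=z^d$, that is, when $\xi=0$.

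Take $f$ from Proposition \ref{realize} with $T=\lambda$, and precompose it with a translation to make it centered. Its zeros and critical points remain integral, and we may number the latter so that the first is a unit. Let $\xi$ be a parameter for $F(z)=\kappa^df(z/\kappa)$, where $\nu(\kappa)=-h$. Then $\nu(a_1)=-h$, and the zeros and critical points of $F$ lie in $\Delta$. So do its critical values, because $\lambda-dh=-h$. Since $\nu(F(z))\geq d\min(\nu(z),-h)$, we get $\nu(P_i(\xi))\geq-d^{N-1}h$. Lemma \ref{move} now yields a new centered polynomial, which we again call $F$, such that
\begin{equation}\label{near}
\nu(F^N(a_i)-a_i)\geq N\lambda\ \mbox{ for all }i,\qquad\nu(a_1)\leq-h+\frac hd+\frac{N\lambda}{d^N}=-\frac\lambda d+\frac{N\lambda}{d^N}.
\end{equation}

We claim that this $F$ is postcritically bounded. If $\nu(F(a_i))<\mu$, then (\ref{escape}) gives $\nu(F^N(a_i))<\min(\nu(a_i),0)$, contrary to (\ref{near}). So Lemma \ref{trap} applies, and the complement of $\Delta$ is forward invariant. As $F^N(a_i)\in\Delta$, we have $F^j(a_i)\in\Delta$ for $0\leq j\leq N$. At any point of $\Delta$, the $j$th Taylor coefficient of $F$ has valuation at least $-(d-j)h$. Thus, for $z,z'\in\Delta$,
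$$\nu(F(z)-F(z'))\geq\nu(z-z')-\lambda,\qquad\nu(F(z)-F(a_i))\geq2\nu(z-a_i)-\lambda.$$
If $\nu(z-a_i)\geq N\lambda$, it follows inductively that $\nu(F^j(z)-F^j(a_i))\geq(2N-j)\lambda$ for $1\leq j\leq N$. By (\ref{near}), $F^N$ therefore maps the disc $\{z:\nu(z-a_i)\geq N\lambda\}$ into itself, which proves the claim. Letting $N\to\infty$ in (\ref{near}), we obtain $r(d,p)\geq\lambda/d$. $\Box$

\section{Evaluation}

A tight tree cannot branch close to its root. Unless $d$ is enormous, this is enough to compute $\lambda$.

\begin{lemma}\label{evaluate}
If $\lambda>\chi$, then $k-\ell\geq523$ and $d$ has at least six nonzero digits in base $p$.
\end{lemma}

\noindent{\bf Proof: } Take a tight tree of height $\lambda$. The children of $O$ have $\sum(s_W-1)=0$, so by (iii) there is only one, say $V_1$, and it has index $1$. If $V_1$ is not a leaf, its children have $\sum(s_W-1)\leq1$. Again there is only one, say $V_2$. By (i), $V_1$ has positive loss and $V_2$ has index $2$. If $V_2$ is not a leaf then it too has positive loss, since otherwise the same argument would give it a single child, contrary to (i). Its children thus have $\sum(s_W-1)=2$. If there is only one, call it $V_3$. If there are several, insert above them a vertex $V_3$ labelled $(\sum n_W,3)$, joined to $V_2$ by an edge of duration $0$.

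For those $V_i$ which exist, put $j_i=\nu(n_{V_i})$, so that $n_{V_i}\leq d_{j_i}$. By (ii) and (\ref{strict}), we have $u_{V_i}=j_i$ for $i\leq2$, and $\ell<j_1<j_2<j_3$. If $V_1$ or $V_2$ were a leaf we would have $\lambda\leq S(j_1)$ or $\lambda\leq S(j_1,j_2)$. So $V_3$ exists, and
$$t_{V_3}\leq S(j_1,j_2)+\tfrac13(u_{V_3}-j_2)d_{j_3}.$$
At any vertex which is not a leaf, the indices of the children add up to more than the index of the vertex. Hence at each depth between $t_{V_3}$ and $\lambda$ the indices of the edges add up to at least $4$. Lemma \ref{area} gives
$$4(\lambda-t_{V_3})\leq(j_3-u_{V_3})d_{j_3}+\sum_{j=j_3+1}^kd_j,$$
and since $u_{V_3}\leq j_3$ we conclude that
$$\lambda\leq\Psi(j_1,j_2,j_3):=S(j_1,j_2,j_3)+\frac14\sum_{j=j_3+1}^kd_j.$$

Now let $\ell=j_0<j_1<j_2<j_3\leq k$ instead denote a triple maximizing $\Psi$, with $j_1+j_2+j_3$ as large as possible. Write $d=\sum c_jp^j$ in base $p$. Some $c_j$ with $j_3<j<k$ is nonzero, for otherwise $\Psi$ would equal $S(j_1,j_2,j_3)$ or $S(j_1,j_2,j_3,k)$, giving $\lambda\leq\chi$. In particular $k-j_3\geq2$. If $j_i$ can be raised by one while keeping the triple strictly increasing, then doing so adds at least
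$$\frac{d_{j_i+1}}{i(i+1)}-\frac{(j_i-j_{i-1})c_{j_i}p^{j_i}}{i}$$
to $\Psi$. This quantity must be negative, and $d_{j_i+1}\geq p^k$. Hence $c_{j_i}\neq0$ and
$$j_i-j_{i-1}>\frac{p^{k-j_i}}{(i+1)(p-1)}\geq\frac{2^{k-j_i}}{i+1}.$$
For $i=3$ this gives $j_3-j_2\geq2$. So it applies to $i=2$, with $k-j_2\geq4$, and gives $j_2-j_1\geq6$. It then applies to $i=1$, with $k-j_1\geq10$, and gives $j_1-\ell\geq513$. Thus $k-\ell\geq523$. There are nonzero digits in positions $\ell,j_1,j_2,j_3,k$, and another between $j_3$ and $k$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{exact}: } By Lemmas \ref{area} and \ref{evaluate} we have $\lambda=\chi$, so Theorem \ref{all} gives $r(d,p)\leq\chi/(d-1)$. Suppose that $\chi>0$. By Lemmas \ref{area} and \ref{tight} there is a tight tree of height $\chi$ with one leaf. Take $f$, $x$ and $a$ from Proposition \ref{realize}, and put
$$G(z)=x+(a-x)\frac{f(z)}{f(a)}.$$
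The critical values of $G$ lie in $\{x,a\}$, and $G$ fixes both points, so $G$ is postcritically finite. Its leading coefficient has valuation $-\chi$; let $\kappa$ be a $(d-1)$st root of it. The conjugate $\kappa G(z/\kappa)$ is monic, and its critical point $\kappa a$ satisfies $\nu(\kappa a-\kappa\bar{\bf a})=-\chi/(d-1)$. $\Box$

\appendix
\section*{Appendix}

Here we show that branched trees are eventually needed.

\begin{proposition}
For every $p$, there are infinitely many $d$ with $r(d,p)>\chi(d,p)/(d-1)$.
\end{proposition}

\noindent{\bf Proof: } It suffices to find one $d$ with $\lambda>\chi$. Indeed $\chi(p^Nd,p)=p^N\chi$, while scaling masses and durations shows that $\lambda(p^Nd,p)\geq p^N\lambda$. For large $N$, Theorem \ref{all} then gives $r(p^Nd,p)\geq\lambda/d>p^N\chi/(p^Nd-1)$.

Take $d=p^k+\sum_{j=0}^{k-10}p^j$ with $k$ large, and let $j_1<\cdots<j_m$ maximize $S$. Clearly $j_m=k$. Each $j_i$ is the position of a nonzero digit, since otherwise raising it by one, and deleting any repetition, would increase $S$. Let $j\geq j_i-10$ be the position of the highest nonzero digit below $j_i$. If $j>j_{i-1}$, inserting $j$ into the sequence gains at least $(j-j_{i-1})p^j/i$, and loses at most $(k-j)d/(i(i+1))$ through the change of denominators. So in all cases
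$$(i+1)(j-j_{i-1})\leq2(k-j)p^{k-j}.$$
This bounds $k-j_{i-1}$ in terms of $k-j_i$, whence $m\to\infty$ as $k\to\infty$. For large $k$, the cases $i=m$ and $i=m-1$ then force $j_{m-1}=k-10$ and $j_{m-2}=k-11$.

Put $s=m-2$ and $A=p^{11}$, and measure masses and durations in units of $p^{k-11}$. Cut the path of Lemma \ref{area} at level $k-11-x$, where $0<x<1$. The label there is $(A+p+1,s)$, and the part removed has duration
$$T_0=\frac{(A+p+1)x}{s}+\frac{A+p}{s+1}+\frac{10A}{s+2}.$$
Attach two branches in its place, depending on an integer $1\leq\sigma\leq s$. The first is an edge labelled $(A,s+1-\sigma)$, ending at level $k$. The second is an edge labelled $(p+1,\sigma)$, ending at level $k-11$, followed by one labelled $(p,\sigma+1)$, ending at level $k-10$. The result is a tree, and the two branches have durations
$$T_1=\frac{A(11+x)}{s+1-\sigma},\qquad T_2=\frac{(p+1)x}{\sigma}+\frac{p}{\sigma+1}.$$
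Let $k\to\infty$, choosing $\sigma$ so that $\sigma/s\to(3p+1)/(23A+3p+1)$. The equation $T_1=T_2$ is linear in $x$, and after rescaling it tends to $(3p+1)(11+x)=23((p+1)x+p)$. It therefore has a solution $x\to\frac12$, which we adopt. The old and new parts have the same area $E=A(11+x)+(p+1)x+p$, and $E<12A$ for large $k$. Computing $E$ in both ways gives
$$sT_0+\frac{A+p}{s+1}+\frac{20A}{s+2}=E=(s+1)T_1+\frac{p}{\sigma+1}.$$
The ratio of $p/(\sigma+1)$ to $T_1=T_2$ tends to $2p/(3p+1)<\frac23$, and $sT_1<E$. Consequently
$$\liminf_{k\to\infty}s^2(T_1-T_0)\geq21A-\tfrac53\cdot12A>0.$$
For large $k$ the new tree is thus higher than the path, and $\lambda>\chi$. $\Box$

\end{document}
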